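# The number of vertices of Δ-modular polyhedra and their integer hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=\{x\in\mathbb R^n:Ax\le b\}$, where $A$ is an integer matrix of rank $n$ whose $n\times n$ minors are at most $\Delta$ in absolute value. Bludov et al. proved that $P$ has at most $O(n)^{n/2}\Delta$ vertices. We prove the single-exponential bound $(\pi e)^n\Delta^2$. We also show that the integer hull of $P$ has at most $2^{O(n)}\Delta^2$ vertices. With a matching construction, this determines the maximum number of vertices in both problems, for all $n$ and $\Delta$: it is $\Delta\cdot\min\{\Delta,n^{n/2}\}$, up to a factor $2^{O(n)}$. As an application, the integer points of such a polytope can be counted in time $(\pi e)^n\Delta^2$ times a polynomial in the input length.

## 1. Introduction

Throughout, $A$ is an $m\times n$ matrix of rank $n$ with rows $a_1,\dots,a_m$. We write $\Delta(A)$ for the largest absolute value of an $n\times n$ minor $\det A_B$. Put
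$$P=\{x:Ax\le b\},\qquad P_I=\operatorname{conv}(P\cap\mathbb Z^n).$$
Let $f_0$ denote the number of vertices, and let $\omega_n$ be the volume of the Euclidean unit ball $B_2^n$. Define
$$K_A=\operatorname{conv}\{\pm a_1,\dots,\pm a_m\},\qquad \operatorname{Vol}(A)=n!\operatorname{vol}K_A .$$

For nonempty $P$, consider triangulations $\mathcal T$ of the normal fan into cones spanned by rows of $A$. We identify each maximal cone with its set $B$ of $n$ row indices. As in [1], $\Delta_{\rm avg}$ is the maximum over $\mathcal T$ of the average of $|\det A_B|$ for $B\in\mathcal T$. If $A$ is integral, then $\Delta_{\rm avg}\ge1$.

### Previous results

Elbassioni, Lotker and Seidel [2] bounded $f_0(P)$ using the volume of the convex hull of the rows and the origin. Bludov, Gribanov, Klimenko, Kupavskii, Lángi, Voronov and Rogozin [1] proved that every real matrix $A$ satisfies
$$\operatorname{Vol}(A)\le n!\,\omega_n\,\Delta(A),\qquad f_0(P)\le n!\,\omega_n\,\frac{\Delta(A)}{\Delta_{\rm avg}}. \tag{1}$$
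The second inequality is their main theorem. They showed that it is asymptotically sharp for real matrices when $n$ is fixed and $\Delta(A)/\Delta_{\rm avg}\to\infty$.

For integer matrices, (1) gives $O(n)^{n/2}\Delta$. This is the best bound in terms of $n$ and $\Delta$ that we know to have been stated. Somewhat more follows by combining known results. The symmetric convex hull of $m\ge n$ points of $B_2^n$ has volume at most $O(\ln(1+m/n))^{n/2}/n!$, by Carl and Pajor [3] (also Bárány–Füredi and Gluskin). An integer matrix has $O(n^2\Delta)$ distinct rows [4]. With the known Lemma 7 below, these give $f_0(P)\le O(\ln(2n\Delta))^{n/2}\Delta$. This is still superexponential in $n$, even for $\Delta=1$.

For the integer hull, the known bounds independent of $b$ include $O_n(m^n(1+\log\Delta)^{n-1})$, due to Chirkov and Veselov, and $2\binom mn\Delta^{n-1}$, due to Gribanov, Malyshev and Shumilov [5]. See [6, §1.1] for a recent survey. Since $m$ can be of order $n^2$ already for $\Delta=1$, neither is single-exponential in $n$.

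### New results

**Theorem 1.** If $A$ is integral and $\Delta=\Delta(A)$, then
$$\operatorname{Vol}(A)\le\frac{(\pi e)^n}{\pi n}\,\Delta^2 .$$
Consequently, for every real $b$ with $P\neq\emptyset$,
$$f_0(P)\le\frac{(\pi e)^n}{\pi n}\cdot\frac{\Delta^2}{\Delta_{\rm avg}} .$$

This improves (1) by a factor of at least $(n/32)^{n/2}/\Delta$. In particular, $f_0(P)\le 2^{O(n)}$ whenever $\Delta\le 2^{O(n)}$.

The same volume controls the integer hull.

**Theorem 2.** If $A$ is integral, then for every real $b$,
$$f_0(P_I)\le 2\,(192/\pi)^n\operatorname{Vol}(A)\le 522^n\,\Delta(A)^2 .$$

Let $V(n,\Delta)$ and $V_I(n,\Delta)$ be the maxima of $f_0(P)$ and $f_0(P_I)$ over all $m$, all $b$, and all integral $A$ with $\Delta(A)\le\Delta$. Put
$$H_n=2^{-n}(n+1)^{(n+1)/2},\qquad \Phi=\Delta\cdot\min\{\Delta,H_n\}.$$

**Theorem 3.** For all $n\ge2$ and $\Delta\ge1$,
$$\frac{(4/e)^n}{3n}\,\Phi\le V(n,\Delta)\le(\pi e)^n\,\Phi,\qquad \frac{(4/e)^n}{3n}\,\Phi\le V_I(n,\Delta)\le 522^n\,\Phi .$$
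The lower bounds hold already for full-dimensional polytopes.

Thus, up to a factor $2^{O(n)}$, the growth in $\Delta$ is quadratic until $\Delta\approx n^{n/2}$ and linear afterwards. Taking $\Delta=\lceil H_n\rceil$ shows that no bound $2^{O(n)}\Delta^{2-\varepsilon}$ with fixed $\varepsilon>0$ is possible.

The main algorithmic result of [1] counts integer points in $O(n)^n\Delta^4/\Delta_{\rm avg}$ arithmetic operations. We obtain a single-exponential running time.

**Theorem 4.** Suppose that $A$ is integral, $b$ is rational, and $P$ is bounded. Then $\#(P\cap\mathbb Z^n)$ can be computed deterministically in
$$\operatorname{Vol}(A)\cdot\operatorname{poly}(L)\le(\pi e)^n\Delta(A)^2\operatorname{poly}(L)$$
bit operations, where $L$ is the input length.

Finally, the extra factor $\Delta$ in Theorem 1 cannot be replaced by any fixed power of the ratio $\Delta/\Delta_{\rm avg}$ used for real matrices in (1).

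**Proposition 5.** For all large $n$ there is a simple polytope $P$, defined by a real matrix $A$, with $f_0(P)\ge(\sqrt n/(8e))^n$ and $\Delta(A)/\Delta_{\rm avg}\le 8n(104e)^n$.

## 2. Tools

For a convex body $C$, let $h_C(y)=\max_{x\in C}\langle x,y\rangle$ and $C^\circ=\{y:h_C(y)\le1\}$. If $0\in\operatorname{int}C$, then $\int e^{-h_C(y)}dy=n!\operatorname{vol}C^\circ$. We use three published inequalities.

* **Blaschke–Santaló** [7]. If the centroid of $C$ is $0$, then $\operatorname{vol}C\cdot\operatorname{vol}C^\circ\le\omega_n^2$.
* **Kuperberg** [8]. If $C=-C$, then $\operatorname{vol}C\cdot\operatorname{vol}C^\circ\ge\pi^n/n!$.
* **Rogers–Shephard** [9]. If $0\in C$, then $\operatorname{vol}\operatorname{conv}(C\cup-C)\le2^n\operatorname{vol}C$.

The error term in Stirling's formula for $\ln\Gamma$ is positive and decreasing. Hence
$$\omega_n^2\le\frac1{\pi n}\Big(\frac{2\pi e}{n}\Big)^n,\qquad (n!\,\omega_n)^2\le2\Big(\frac{2\pi n}{e}\Big)^n. \tag{2}$$

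The next two lemmas are known, and we include their proofs. The first is the volume argument of [2, 1]. The second combines the Kiefer–Wolfowitz optimality condition [10] with an estimate of Nikolov [11].

**Lemma 6.** Every triangulation $\mathcal T$ as above satisfies $\sum_{B\in\mathcal T}|\det A_B|\le\operatorname{Vol}(A)$. Hence $f_0(P)\le\operatorname{Vol}(A)/\Delta_{\rm avg}$.

*Proof.* The simplices $\operatorname{conv}(\{0\}\cup\{a_i:i\in B\})$ lie in $K_A$, have disjoint interiors, and have volumes $|\det A_B|/n!$. Each vertex of $P$ contributes at least one cone to $\mathcal T$. ∎

**Lemma 7.** There is a positive definite matrix $G$ such that
$$a_i^{\top}G^{-1}a_i\le1\quad\text{for all } i,\qquad \det G\le\frac{n^n}{n!}\,\Delta(A)^2 .$$

*Proof.* Choose $G=\sum_iw_ia_ia_i^\top$ of maximum determinant subject to $w\ge0$ and $\sum_iw_i=n$. It is positive definite because $A$ has rank $n$.

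For $0\le s\le1$, the matrix $(1-s)G+sn\,a_ia_i^\top$ is also admissible. The derivative of its log-determinant at $s=0$ is $n\,a_i^\top G^{-1}a_i-n$, and this must be nonpositive.

By the Cauchy–Binet formula,
$$\det G=\sum_{\#B=n}(\det A_B)^2\prod_{i\in B}w_i\le\Delta(A)^2\,\frac{(\sum_iw_i)^n}{n!}.\qquad∎$$

## 3. Proof of Theorem 1

The key observation is that, when the rows are lattice points, $K_A^\circ$ contains a large linear image of a Voronoi cell.

Take $G$ from Lemma 7. Let $W$ be the Voronoi cell of $\mathbb Z^n$ for the quadratic form $G^{-1}$:
$$W=\{y:\ y^\top G^{-1}y\le(y-z)^\top G^{-1}(y-z)\ \text{ for all }z\in\mathbb Z^n\}.$$
The integer translates of $W$ tile $\mathbb R^n$, so $\operatorname{vol}W=1$.

Since $a_i\in\mathbb Z^n$, we may take $z=\pm a_i$ in the definition of $W$. For $y\in W$ this gives
$$|\langle a_i,\,2G^{-1}y\rangle|\le a_i^\top G^{-1}a_i\le1 .$$
Thus $2G^{-1}W\subseteq K_A^\circ$, and so
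$$\operatorname{vol}K_A^\circ\ge\frac{2^n}{\det G}.$$

The body $K_A$ is symmetric. The Blaschke–Santaló inequality, Lemma 7 and (2) now give
$$\operatorname{Vol}(A)\le\frac{n!\,\omega_n^2\det G}{2^n}\le\frac{n^n\omega_n^2}{2^n}\,\Delta^2\le\frac{(\pi e)^n}{\pi n}\,\Delta^2 .$$
The vertex bound follows from Lemma 6. ∎

## 4. Proof of Theorem 2

The facet normals of $P_I$ need not be rows of $A$, so Lemma 6 does not apply. Instead, we assign to each vertex $z$ of $P_I$ a large region $R_z\subseteq nK_A$, and we show that these regions have bounded overlap.

Step 1 is a form of the reflection argument of Shevchenko and of Hayes and Larman [12]. Pairing Macbeath regions with polar regions through the volume product is an idea used in polytope approximation [13]. The exponential integrals are suggested by Nazarov's proof of the Bourgain–Milman inequality [14].

Rounding $b$ down does not change $P_I$, so assume $b\in\mathbb Z^m$. Put
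$$t_i(x)=b_i+1-\langle a_i,x\rangle,\qquad Q=\{x:t_i(x)\ge0\text{ for all }i\}.$$
For a vertex $z$ of $P_I$, each $t_i(z)$ is a positive integer. Define
$$M_z=\{y:|\langle a_i,y\rangle|\le t_i(z)\text{ for all }i\},\qquad U_z=z+\tfrac13\operatorname{int}M_z\subseteq Q .$$
The set $M_z$ is a symmetric convex body, and $z+M_z$ is the Macbeath region of $Q$ at $z$.

**Step 1: $\operatorname{vol}M_z\le2^n$, and the sets $U_z$ are pairwise disjoint.**

Let $y\in\mathbb Z^n\cap\operatorname{int}M_z$. By integrality,
$$|\langle a_i,y\rangle|\le t_i(z)-1=b_i-\langle a_i,z\rangle\quad\text{for all } i.$$
So $z\pm y\in P\cap\mathbb Z^n$. As $z$ is a vertex of $P_I$, this forces $y=0$. Minkowski's convex body theorem gives $\operatorname{vol}M_z\le2^n$.

Suppose $x\in U_z\cap U_{z'}$. Then $\frac23t_i(z')<t_i(x)<\frac43t_i(z)$, so $0<t_i(z')<2t_i(z)$. Therefore
$$|\langle a_i,z'-z\rangle|=|t_i(z)-t_i(z')|<t_i(z)\quad\text{for all } i.$$
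Hence $z'-z$ is an integer point of $\operatorname{int}M_z$, and $z'=z$.

**Step 2: the regions $R_z$.**

Let
$$E_z=n\cdot\operatorname{conv}\Big\{0,\frac{a_1}{t_1(z)},\dots,\frac{a_m}{t_m(z)}\Big\}.$$
Since $t_i(z)\ge1$, we have $E_z\subseteq nK_A$. Also $\operatorname{conv}(E_z\cup-E_z)=nM_z^\circ$. The Rogers–Shephard and Kuperberg inequalities give
$$\operatorname{vol}E_z\cdot\operatorname{vol}M_z\ge\frac{(\pi n/2)^n}{n!}. \tag{3}$$

Let $g_z$ be the centroid of $E_z$, and put
$$C_z=E_z-g_z,\qquad R_z=g_z+\tfrac12C_z\subseteq E_z .$$
By (3) and Step 1,
$$\operatorname{vol}R_z=2^{-n}\operatorname{vol}E_z\ge\frac{(\pi n/8)^n}{n!}. \tag{4}$$

**Step 3: each point $c$ lies in at most $2\cdot24^n$ of the regions $R_z$.**

Suppose $c\in R_z$. By convexity, $c+\frac12C_z\subseteq E_z$. For $x\in Q$ we have $\langle a_i,x-z\rangle\le t_i(z)$ for all $i$, so $h_{E_z}(x-z)\le n$. It follows that
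$$\langle c,x-z\rangle\le n-\tfrac12h_{C_z}(x-z)\qquad(x\in Q).$$
Integrate, and apply the Blaschke–Santaló inequality to $C_z$:
$$\int_Qe^{\langle c,x-z\rangle}dx\le e^n\,2^n\,n!\operatorname{vol}C_z^\circ\le\frac{(2e)^n\,n!\,\omega_n^2}{\operatorname{vol}E_z}.$$
In particular, this integral is finite.

The set $U_z$ is symmetric about $z$, and $\cosh\ge1$. Thus
$$\int_{U_z}e^{\langle c,x-z\rangle}dx\ge\operatorname{vol}U_z=3^{-n}\operatorname{vol}M_z .$$

Let $\mu_c$ be the probability measure on $Q$ with density proportional to $e^{\langle c,x\rangle}$. It does not depend on $z$. Dividing the last two estimates and using (3) and (2), we obtain
$$\mu_c(U_z)\ge\frac{\operatorname{vol}M_z\cdot\operatorname{vol}E_z}{(6e)^n\,n!\,\omega_n^2}\ge\frac{(\pi n/(12e))^n}{(n!\,\omega_n)^2}\ge\frac1{2\cdot24^n}.$$
The sets $U_z$ are disjoint, so this can hold for at most $2\cdot24^n$ vertices $z$.

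**Step 4: counting.**

All the regions $R_z$ lie in $nK_A$. By (4) and Step 3,
$$f_0(P_I)\,\frac{(\pi n/8)^n}{n!}\le\sum_z\operatorname{vol}R_z\le2\cdot24^n\,n^n\operatorname{vol}K_A .$$
This is the first inequality of Theorem 2. The second follows from Theorem 1, because $192e<522$. ∎

## 5. Proof of Theorem 3

### Upper bounds

We have $H_n\ge2^{-n}n^{n/2}$. So for $n\ge2$, (2) gives
$$n!\,\omega_n\le\sqrt2\,(8\pi/e)^{n/2}H_n\le\tfrac12(\pi e)^nH_n .$$
Together, (1) and Theorem 1 therefore give $\operatorname{Vol}(A)\le\frac12(\pi e)^n\Phi$. Now apply Lemma 6 and Theorem 2.

### Lower bounds

We dualize the Freudenthal–Kuhn triangulation of a long box. The case $R=1$ is closely related to the permutohedron example in [2].

**Lemma 8.** For all integers $k,R\ge1$ there is a full-dimensional polytope in $\mathbb R^{k+1}$ with at least $R\cdot k!$ integral vertices, defined by an integer matrix $A$ with $\Delta(A)\le RH_k$.

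*Proof.* Let $U=\{0,\dots,R\}\times\{0,1\}^{k-1}$. Let $\mathcal L$ consist of the linear forms $u_i$ and $u_i-u_j$ $(i<j)$ on $\mathbb R^k$, and put $q(u)=\sum_{\ell\in\mathcal L}\ell(u)^2$. For a large integer $N$, define a polytope in the variables $(t,x)\in\mathbb R\times\mathbb R^k$ by
$$-N\le t+\langle u,x\rangle\le q(u)\qquad(u\in U).$$

*Minors.* Up to sign, the rows are the vectors $(1,u)$. In a maximal square submatrix with such rows, use column operations to replace $u_1$ by $2u_1/R-1$, and $u_i$ by $2u_i-1$ for $i\ge2$. This multiplies the determinant by $2^k/R$ and puts all entries in $[-1,1]$. Hadamard's inequality gives $\Delta(A)\le R\,2^{-k}(k+1)^{(k+1)/2}=RH_k$.

*Vertices.* For $r\in\{0,\dots,R-1\}$ and a permutation $\sigma$ of $\{1,\dots,k\}$, let
$$S=\{re_1+e_{\sigma(1)}+\dots+e_{\sigma(j)}:0\le j\le k\}\subseteq U .$$
These are $R\cdot k!$ distinct affinely independent sets. Each $\ell\in\mathcal L$ takes exactly two values on $S$, and they are consecutive integers $c_\ell$ and $c_\ell+1$. Define the integer point $(t_S,x_S)$ by the identity
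$$\sum_{\ell\in\mathcal L}(\ell(u)-c_\ell)(\ell(u)-c_\ell-1)=q(u)-t_S-\langle u,x_S\rangle .$$

For $u\in\mathbb Z^k$, every summand on the left is nonnegative. They all vanish exactly when $u-re_1$ is a $0/1$ vector whose coordinates are nonincreasing in the order $\sigma$. This happens exactly when $u\in S$.

So for large $N$ the point $(t_S,x_S)$ is feasible. Its tight rows are precisely the $k+1$ independent vectors $(1,u)$ with $u\in S$. These points are therefore distinct nondegenerate vertices, and the polytope is full-dimensional. ∎

By concavity of the logarithm, for $j\ge1$,
$$\ln\frac{4H_{j+1}}{H_{j-1}}=\frac12\int_j^{j+2}(1+\ln s)\,ds\le1+\ln(j+1).$$
Summing over $j=1,\dots,k$ and using $H_0=H_1=1$ gives
$$H_kH_{k+1}\le(e/4)^k\,(k+1)!. \tag{5}$$

Given $n$ and $\Delta$, let $k$ be the largest element of $\{1,\dots,n-1\}$ with $H_k\le\Delta$. Either $\Delta<H_{k+1}$ or $k+1=n$. In both cases $\Phi\le\Delta H_{k+1}$. Put $R=\lfloor\Delta/H_k\rfloor\ge\Delta/(2H_k)$.

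Take the product of the polytope from Lemma 8 with $[0,1]^{n-1-k}$. Its constraint matrix is block diagonal, with maximal minors at most $RH_k\le\Delta$ in absolute value. By (5), its number of integral vertices is at least
$$2^{n-1-k}\,k!\,R\ \ge\ \frac{2^{n-1-k}\,k!}{2H_kH_{k+1}}\,\Phi\ \ge\ \frac{2^{n-1-k}(4/e)^k}{2(k+1)}\,\Phi\ \ge\ \frac{(4/e)^{n-1}}{2n}\,\Phi\ \ge\ \frac{(4/e)^n}{3n}\,\Phi .$$
An integral vertex of $P$ is also a vertex of $P_I$, so both lower bounds follow. ∎

## 6. Proof of Theorem 4

We follow the scheme of Gribanov and Malyshev [15], which combines Brion's formula with dynamic programming over a finite group. We arrange the computation so that the cost of each cone is linear in its determinant.

**Reduction to simplicial cones.** Round $b$ down, and return $0$ if $P$ is then empty. Otherwise let
$$P'=\{x:Ax\le b+(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)^\top\}$$
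be the standard lexicographic perturbation, with $\varepsilon\in(0,1)$ sufficiently small and of polynomial bit length. The polytope $P'$ is full-dimensional and has the same integer points as $P$. Exactly $n$ rows are tight at each of its vertices.

List the corresponding bases $B$ by searching the graph of $P'$, in polynomial time per vertex. Put $D_B=|\det A_B|\ge1$. By Lemma 6, $\sum_BD_B\le\operatorname{Vol}(A)$.

Use Hadamard's inequality to choose an integer $M$ of polynomial bit length that exceeds the absolute value of every minor of $A$. Put $c=(1,M,\dots,M^{n-1})$. Each column of the adjugate of $A_B$ is a nonzero integer vector with entries smaller than $M$ in absolute value, so it is not orthogonal to $c$. Hence $\gamma=A_B^{-\top}c$ has no zero coordinate.

**The generating function of a cone.** Fix $B$, and let $\Gamma=\mathbb Z^n/A_B\mathbb Z^n$, a group of order $D_B$. The map $y=b_B-A_Bx$ identifies the integer points of the tangent cone at $B$ with the vectors $y\in\mathbb Z^n_{\ge0}$ that equal $b_B$ in $\Gamma$.

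Let $r_i$ be the order of $e_i$ in $\Gamma$, and put $\zeta_i=e^{-t\gamma_i}$. For $g\in\Gamma$ and $0\le k\le n$, define
$$F_k(g)=\sum\zeta_1^{y_1}\cdots\zeta_k^{y_k},$$
where the sum is over integers $0\le y_i<r_i$ with $y_1e_1+\dots+y_ke_k=g$ in $\Gamma$. The generating function of the tangent cone, evaluated along $tc$, is
$$\varphi_B(t)=\frac{e^{t\langle\gamma,b_B\rangle}F_n(b_B)}{\prod_{i=1}^n(1-\zeta_i^{r_i})}.$$

Brion's theorem [16] says that the generating function of a rational polytope is the sum of the rational generating functions of its vertex tangent cones. Thus
$$\sum_{x\in P\cap\mathbb Z^n}e^{t\langle c,x\rangle}=\sum_B\varphi_B(t).$$
The desired count is the sum of the constant terms of the $\varphi_B$ at $t=0$. Each denominator vanishes to order exactly $n$, so we only need $F_n(b_B)$ modulo $t^{n+1}$.

**Computation.** Represent $\Gamma$ using the Smith normal form. We have
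$$F_k(g)=\sum_{j=0}^{r_k-1}\zeta_k^jF_{k-1}(g-je_k)=\zeta_kF_k(g-e_k)+(1-\zeta_k^{r_k})F_{k-1}(g).$$
In each coset of the subgroup generated by $e_k$, use the first expression for one element and the second for the remaining elements. This computes $F_n$ in $O(nD_B)$ operations on truncated power series.

The coefficient of $t^j$ in $F_k(g)$ is a sum of at most $D_B^n$ numbers $(-\sum_{i\le k}\gamma_iy_i)^j/j!$. These have the common denominator $D_B^j\,j!$, so for $j\le n$ the coefficient has polynomial bit length.

Finally, approximate each constant term by a dyadic rational with error at most $1/(4f_0(P'))$. Add the approximations and round to the nearest integer. The total cost is $\sum_BD_B\cdot\operatorname{poly}(L)\le\operatorname{Vol}(A)\operatorname{poly}(L)$, and Theorem 1 completes the proof. ∎

## 7. Proof of Proposition 5

We use the classical Rényi–Sulanke method for counting facets of random polytopes. Let $S$ be the convex hull of $N=20^n$ independent standard Gaussian points in $\mathbb R^n$. It is almost surely simplicial. We first show that, with probability tending to $1$,
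$$\tfrac14\sqrt n\,B_2^n\subseteq S\subseteq4\sqrt n\,B_2^n. \tag{6}$$

A standard Gaussian vector $g$ satisfies $\mathbb E\,e^{\|g\|^2/4}=2^{n/2}$. So the second inclusion fails with probability at most $N2^{n/2}e^{-4n}\to0$.

For the first inclusion, take a $\frac12$-net of the unit sphere with at most $5^n$ points $u$. The ball of radius $\sqrt n/4$ about $\sqrt n\,u$ contains a cube of side $\frac12$. Its Gaussian measure is therefore at least $2^{-n}(2\pi)^{-n/2}e^{-25n/32}\ge11^{-n}$. Except with probability at most $5^n\exp(-(20/11)^n)$, each of these balls contains a sample point. In that case $h_S(\theta)\ge\sqrt n/4$ for every unit vector $\theta$, which proves (6).

Next we count facets. The mean of $n$ Gaussian points is independent of their differences. Hence the distance $h$ from $0$ to their affine hull has density $\sqrt{2n/\pi}\,e^{-nh^2/2}$.

Let $p(h)$ be the standard normal upper tail. The standard bound $p(h)\ge e^{-h^2/2}/(\sqrt{2\pi}(1+h))$ gives $e^{-h^2/2}\le13\sqrt n\,p(h)$ for $0\le h\le4\sqrt n$.

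Let $F$ count the $n$-subsets of the sample whose hyperplane has $h\le4\sqrt n$ and has no sample point strictly on the side away from $0$. Since $\binom Nnp^n(1-p)^{N-n}\le1$,
$$\mathbb EF=\binom Nn\int_0^{4\sqrt n}\sqrt{\frac{2n}\pi}\,e^{-nh^2/2}(1-p(h))^{N-n}\,dh\le4n(13\sqrt n)^n .$$
When (6) holds, $F$ counts every facet. By Markov's inequality, for large $n$ some outcome satisfies (6) and has at most $8n(13\sqrt n)^n$ facets.

For this outcome, let the rows of $A$ be the vertices of $S$, and let $P=S^\circ=\{x:Ax\le\mathbf 1\}$. Then $P$ is simple, and its vertices correspond to the facets of $S$. By (6),
$$f_0(P)\,\Delta_{\rm avg}=n!\operatorname{vol}S\ge\Big(\frac n{2e}\Big)^n,\qquad \Delta_{\rm avg}\le\Delta(A)\le(4\sqrt n)^n .$$
These inequalities and $f_0(P)\le8n(13\sqrt n)^n$ give both claims. ∎

## 8. What remains open

Theorem 3 does not determine the base of the exponential factor. For example, generic Lipschitz polytopes have totally unimodular constraint matrices and $\binom{2n}n$ vertices [17], so
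$$\binom{2n}{n}\le V(n,1)\le\frac{(\pi e)^n}{\pi n}.$$
The growth rate for unimodular matrices therefore lies between $4$ and $\pi e\approx8.54$.

Our bounds are optimal, up to $2^{O(n)}$, in the parameters $n$ and $\Delta$. If $m$ is also fixed and $\Delta\to\infty$, the polylogarithmic bounds on $f_0(P_I)$ surveyed in [6] remain stronger.
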